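\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{te}{Theorem}[section]
\newtheorem{lem}[te]{Lemma}
\newtheorem{pr}[te]{Proposition}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\Ec{{\mathcal E}}
\def\Ac{{\mathcal A}}
\def\Ic{{\mathcal I}}

\begin{document}

\title[A short proof of $L^{12}$ square root cancellation]{A short proof of $L^{12}$ square root cancellation for nondegenerate curves in $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Demeter's twelfth moment estimate for exponential sums along nondegenerate curves in $\R^4$. Restricting the last two variables to a ray makes the problem three dimensional. We then apply decoupling for the twisted cubic with a weight that comes from Weyl differencing. The same argument covers the whole range of boxes conjectured by Demeter, for $C^4$ curves.
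\end{abstract}

\maketitle

\section{Introduction}

Fix real functions $\phi_3,\phi_4\in C^4([\frac12,1])$ and constants $A_1,A_2>0$ such that, for every $t\in[\frac12,1]$,
\begin{equation}\label{upper}
|\phi_k^{(3)}(t)|,\ |\phi_k^{(4)}(t)|\le A_1,\qquad k\in\{3,4\},
\end{equation}
\begin{equation}\label{det}
\left|\det\begin{bmatrix}
\phi_3^{(3)}(t)&\phi_3^{(4)}(t)\\ \phi_4^{(3)}(t)&\phi_4^{(4)}(t)
\end{bmatrix}\right|\ge A_2.
\end{equation}
Given $N\ge2$ and an interval $I\subset[\frac N2,N]$, put
$$\Ec_{I,N}(x)=\sum_{n\in I}e\Big(nx_1+n^2x_2+\phi_3\big(\tfrac nN\big)x_3+\phi_4\big(\tfrac nN\big)x_4\Big),$$
where $e(u)=e^{2\pi iu}$ and $n$ runs over integers. Demeter \cite[Conjecture 1.1]{De} conjectured that, for $I=[\frac N2,N]$ and all $\alpha\ge\beta\ge0$ with $\alpha+\beta=3$,
\begin{equation}\label{main}
\int_{[0,1]^2\times[0,N^\alpha]\times[0,N^\beta]}|\Ec_{I,N}(x)|^{12}dx\lesssim_\epsilon N^{9+\epsilon}.
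\end{equation}
His hypotheses imply ours. They also require real analyticity, a lower bound for $|\phi_3^{(3)}|$, and \eqref{det} with the two rows evaluated at independent points.

The notation $X\lesssim Y$, or $X=O(Y)$, means $|X|\le CY$, and $X\sim Y$ means $X\lesssim Y\lesssim X$. The constant $C$ may depend on $A_1,A_2$, on the parameter $A$ in Theorem \ref{cubic}, and on any subscript. We write $\|u\|$ for the distance from $u$ to $\Z$, and $\T=\R/\Z$.

The domain in \eqref{main} has volume $N^3$, and the mean square of $\Ec_{[\frac N2,N],N}$ on it is $\sim N$. By H\"older's inequality, the exponent $9$ is best possible.

The endpoint $\alpha=3$ amounts to the cubic case of Vinogradov's mean value theorem \cite{Wo,BDG}. Bourgain \cite{Bo} proved the case $\alpha=2$ in his work on the zeta function. The main result of \cite{De}, Theorem 1.2 there, is the range $\frac32\le\alpha\le2$. Its proof passes to a bilinear estimate, and combines two decoupling inequalities in $\R^4$ with major arc estimates, separately in four ranges of $\alpha$.

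There are two more recent works on the moment curve $\phi_3(t)=t^3$, $\phi_4(t)=t^4$. Glidewell \cite{Gl} obtained the range $2\le\alpha<3$ from a new small cap decoupling in $\R^4$, proved by the high-low method. G.~Fang, S.~Fang, Guo and He \cite{FFGH} combined that decoupling with Poisson summation on rational arcs, and their results include a second proof of the range $\frac32\le\alpha\le2$ for this curve. Both papers also treat moments other than the twelfth, which we do not consider.

We prove the following.

\begin{te}\label{thm}
Assume \eqref{upper} and \eqref{det}. Then \eqref{main} holds for all $\alpha,\beta\ge0$ with $\alpha+\beta=3$ and all intervals $I\subset[\frac N2,N]$.
\end{te}

This contains \cite[Theorem 1.2]{De} and, by Cauchy--Schwarz, its bilinear version \cite[Theorem 1.3]{De}. For general curves, the range $2<\alpha<3$ appears to be new.

Theorem \ref{thm} is obtained by applying the next estimate along each ray in the $(x_3,x_4)$ plane.

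\begin{te}\label{cubic}
Let $A,L,M\ge1$, and let $I$ be an interval of length $L$. Let $f$ be a real $C^4$ function on the closure of $I$, with
\begin{equation}\label{hyp}
A^{-1}\le M^3|f^{(3)}|\le A,\qquad LM^3|f^{(4)}|\le A.
\end{equation}
Then
$$\int_{[0,1]^2\times[1,2]}\Big|\sum_{n\in I}e\big(nx_1+n^2x_2+f(n)x_3\big)\Big|^{12}dx\lesssim_\epsilon L^{3+\epsilon}(L+M^2)^3.$$
\end{te}

The only result we quote, apart from the divisor bound, is the usual decoupling inequality for the twisted cubic. Used directly, it splits $I$ into intervals of length $M$, on which the phase is essentially quadratic, and gives the bound $L^{6+\epsilon}M^3$. In \eqref{main} this would lose a factor $N^\beta$.

The loss comes from the peaks of the short quadratic sums, which occur when the second derivative of the phase is near a rational number with small denominator. Since $x_3$ stays away from $0$, this derivative moves at a definite speed along $I$. So at any given $x$ only a few of the short sums can be large. To use this, we divide by a majorant of their square function before decoupling. Weyl differencing supplies an explicit majorant, which varies slowly enough to be treated as a constant at each step of the decoupling.

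No bilinear reduction, small cap estimate or dissection into arcs is needed, and $\alpha$ plays no role until the last line of the proof. In exchange we use decoupling for the twisted cubic, where \cite{De} uses it for the parabola.

Two ideas are borrowed. Decoupling down to quadratic sums, and then following their leading coefficient from one interval to the next, is the strategy of \cite{De}. It has its roots in the method of Bombieri and Iwaniec \cite{BI}. The weighted iteration is a version of the proof of refined decoupling, see \cite{GIOW} for the parabola, \cite[Theorem 7.5]{DGW} for the twisted cubic and \cite{CLPY} for a weighted formulation. Our explicit weight lets us run it without wave packets or pigeonholing.

Section \ref{s2} contains one step of the iteration. Theorems \ref{cubic} and \ref{thm} are proved in Sections \ref{s3} and \ref{s4}. Two classical facts about quadratic sums are proved in Section \ref{s5}.

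\section{Decoupling for the twisted cubic}\label{s2}

We use the following theorem of Bourgain, Demeter and Guth. A short proof is given in \cite{GLYZ}.

\begin{te}[\cite{BDG}]\label{dec}
Let $K\ge2$ be an integer. For $1\le j\le K$, let $F_j$ be a Schwartz function on $\R^3$ whose Fourier transform is supported in the $K^{-3}$-neighborhood of the arc $\{(s,s^2,s^3):\frac{j-1}K\le s\le\frac jK\}$. Then for each $\epsilon>0$
$$\Big\|\sum_jF_j\Big\|_{L^{12}(\R^3)}^{12}\lesssim_\epsilon K^\epsilon\Big(\sum_j\|F_j\|_{L^{12}(\R^3)}^2\Big)^6.$$
\end{te}

In this section and the next we keep the assumptions of Theorem \ref{cubic}. Define
\begin{equation}\label{H}
H(w)=\sum_{h\in\Z,\ |h|\le M}\frac1{1+M\|hw\|}.
\end{equation}
This function is $1$-periodic, and $H\ge1$. Since
$$1+M\|hw\|\le(1+M\|h(w+w')\|)(1+M^2|w'|)$$
for $|h|\le M$, we have
\begin{equation}\label{slow}
H(w+w')\le(1+M^2|w'|)H(w),\qquad w,w'\in\R.
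\end{equation}
Write $\Phi_x(t)=tx_1+t^2x_2+f(t)x_3$, and note that this is linear in $x$. For an interval $J\subset I$ let
$$S_J(x)=\sum_{n\in J}e(\Phi_x(n)),\qquad G_J(x)=\int_JH(\Phi_x''(t))\,dt.$$
Both are functions on $\T^2\times\R$. The quantity to be iterated is
$$\Ac(J)=\int_{\T^2\times\R}|S_J|^{12}W_J,\qquad W_J(x)=G_J(x)^{-3}(1+|x_3|)^{-8}.$$

\begin{pr}\label{step}
For each $\epsilon>0$ there is an integer $K=K(\epsilon,A)\ge2$ with the following property. If $J\subset I$ satisfies $K^2M\le|J|\le K^{-4}L$ and is partitioned into consecutive intervals $J_1,\dots,J_K$ of equal length, then
$$\Ac(J)\le K^{2+\epsilon}\sum_j\Ac(J_j).$$
\end{pr}

\begin{proof}
We take $K\ge A^2$. The implicit constants in this proof do not depend on $K$. Let $t_0$ be the left endpoint of $J$, and let $\ell=|J|$. Define an invertible linear map $y=Tx$ on $\R^3$ by
$$y_k=\frac{\ell^k}{k!}\Phi_x^{(k)}(t_0),\qquad k=1,2,3.$$
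By Taylor's formula and \eqref{hyp}, for $0\le s\le1$
\begin{equation}\label{taylor}
\Phi_x(t_0+\ell s)=\Phi_x(t_0)+y\cdot(s,s^2,s^3+\rho(s)),\qquad|\rho(s)|\le\frac{A^2\ell}{4L}\le\frac1{4K^3},
\end{equation}
with $\rho$ independent of $x$. Fix a nonzero Schwartz function $\eta$ on $\R^3$ with Fourier support in the ball $|\xi|\le\frac12$. Put $B=K^3T^{-1}$ and introduce the local averages
$$\langle\Psi\rangle(z)=\int_{\R^3}\Psi(z+Bv)|\eta(v)|^{12}dv.$$

Fix $z$. By \eqref{taylor}, the functions
$$F_j(y)=\eta(K^{-3}y)\,e(-\Phi_{T^{-1}y}(t_0))\,S_{J_j}(z+T^{-1}y)$$
satisfy the hypothesis of Theorem \ref{dec}. Substituting $y=K^3v$ in its conclusion gives
$$\langle|S_J|^{12}\rangle(z)\lesssim_\epsilon K^{\epsilon/2}\Big(\sum_jb_j^{1/6}\Big)^6,\qquad b_j=\langle|S_{J_j}|^{12}\rangle(z).$$
Let $g_j=G_{J_j}(z)$, so that $\sum_jg_j=G_J(z)$. H\"older's inequality with exponents $3,2,6$ gives
$$\Big(\sum_jb_j^{1/6}\Big)^6\le K^2\Big(\sum_jg_j\Big)^3\sum_jb_jg_j^{-3}.$$
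Hence, at every point $z$,
\begin{equation}\label{local}
\langle|S_J|^{12}\rangle W_J\lesssim_\epsilon K^{2+\epsilon/2}\sum_j\langle|S_{J_j}|^{12}\rangle W_{J_j}.
\end{equation}

It remains to remove the averages. Let $u=Bv$, so that $\Phi_u''(t_0)=2K^3\ell^{-2}v_2$ and $f^{(3)}(t_0)u_3=6K^3\ell^{-3}v_3$. Using \eqref{hyp} and $\ell\ge K^2M$, we find that for $t\in J$
$$|u_3|\lesssim\frac{K^3M^3}{\ell^3}|v|\le|v|,\qquad
|\Phi_u''(t)|\lesssim|\Phi_u''(t_0)|+\frac{\ell|u_3|}{M^3}\lesssim\frac{K^3|v|}{\ell^2}\le\frac{|v|}{M^2}.$$
Let $J'$ be any of $J,J_1,\dots,J_K$. By \eqref{slow}, translation by $\pm u$ changes each of $G_{J'}(x)$ and $1+|x_3|$ by a factor at most $O(1+|v|)$. Therefore
$$(1+|v|)^{-11}W_{J'}(x)\lesssim W_{J'}(x-Bv)\lesssim(1+|v|)^{11}W_{J'}(x).$$
Fubini's theorem and the translation invariance of Lebesgue measure on $\T^2\times\R$ now give
$$\int_{\T^2\times\R}\langle|S_{J'}|^{12}\rangle W_{J'}
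=\int_{\T^2\times\R}|S_{J'}(x)|^{12}\int_{\R^3}W_{J'}(x-Bv)|\eta(v)|^{12}dv\,dx\sim\Ac(J').$$
Integrating \eqref{local}, we get $\Ac(J)\lesssim_\epsilon K^{2+\epsilon/2}\sum_j\Ac(J_j)$. For large $K$ the implicit constant is at most $K^{\epsilon/2}$.
\end{proof}

\section{Proof of Theorem \ref{cubic}}\label{s3}

If $M\ge L$, we use $|S_I|^{12}\lesssim L^6|S_I|^6$ and Lemma \ref{six} to get the acceptable bound $L^{9+\epsilon}$. So assume $M<L$, and let $K$ be as in Proposition \ref{step}. Let $m$ be the least integer with $LK^{-m}\le M$. Subdividing $m$ times, we partition $I$ into $K^m$ intervals $J$ with $M/K<|J|\le M$.

\medskip\noindent
Step 1. We estimate $\Ac(J)$ for these short intervals. Since $|\Phi_x^{(3)}|\le A|x_3|M^{-3}$, Lemma \ref{weyl}(a) gives
$$|S_J(x)|^2\lesssim(1+|x_3|)^2MH(\Phi_x''(t))\qquad\text{for each }t\in J.$$
Averaging over $t\in J$, we get $|S_J(x)|^2\lesssim K(1+|x_3|)^2G_J(x)$. Thus, by Lemma \ref{six} with $a_n=e(f(n)x_3)$,
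$$\Ac(J)\lesssim K^3\int_{\T^2\times\R}|S_J(x)|^6(1+|x_3|)^{-2}dx\lesssim_\epsilon M^{3+\epsilon}.$$

\medskip\noindent
Step 2. We iterate. Proposition \ref{step} applies to all $m$ rounds of subdivision, except possibly the first four and the last two. In those rounds we use the bound $\Ac(J)\le K^{11}\sum_j\Ac(J_j)$, which holds for any interval $J\subset I$ because $|S_J|^{12}\le K^{11}\sum_j|S_{J_j}|^{12}$ and $G_J\ge G_{J_j}$. Since $K^mM<KL$, Step 1 gives
\begin{equation}\label{weighted}
\Ac(I)\lesssim_\epsilon K^{66}\,K^{(2+\epsilon)m}\,K^mM^{3+\epsilon}\lesssim_\epsilon L^{3+\epsilon}.
\end{equation}

\medskip\noindent
Step 3. We remove the weight. When $1\le x_3\le2$, we have $|\Phi_x^{(3)}|\sim M^{-3}$. So $\Phi_x''$ maps $I$ monotonically onto an interval $U$ of length $\sim LM^{-3}$. A change of variables and Lemma \ref{weyl}(b) give
$$G_I(x)\lesssim M^3\int_UH\lesssim(L+M^2)\log^2(2L).$$
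Combining this with \eqref{weighted}, we conclude that
$$\int_{[0,1]^2\times[1,2]}|S_I|^{12}\lesssim(L+M^2)^3\log^6(2L)\,\Ac(I)\lesssim_\epsilon L^{3+2\epsilon}(L+M^2)^3.$$
This proves Theorem \ref{cubic}, as $\epsilon$ is arbitrary.

\section{Proof of Theorem \ref{thm}}\label{s4}

Let $D=[0,N^\alpha]\times[0,N^\beta]$. For $y=(y_3,y_4)\in\R^2$ write
$$\Ic(y)=\int_{[0,1]^2}|\Ec_{I,N}(x_1,x_2,y_3,y_4)|^{12}dx_1dx_2.$$
We will show that for each $y\in D$
\begin{equation}\label{ray}
\int_1^2\Ic(ry)\,dr\lesssim_\epsilon N^\epsilon\Big(N^6+\frac{N^9}{(1+|y|)^2}\Big).
\end{equation}
If $|y|\le1$, this follows from $|\Ec_{I,N}|\lesssim N$ and Lemma \ref{six}. Assume that $|y|>1$, and let $\psi=(y_3\phi_3+y_4\phi_4)/|y|$. By \eqref{upper} and \eqref{det}, there are constants $c,C>0$ depending only on $A_1,A_2$ such that
$$c\le\max\{|\psi^{(3)}|,|\psi^{(4)}|\}\le C\qquad\text{on }[\tfrac12,1].$$

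Cut $[\frac12,1]$ into $O(1)$ intervals of length at most $\frac c{2C}$. If $|\psi^{(3)}|\ge\frac c2$ throughout one of them, we leave it as it is. Otherwise $|\psi^{(3)}|<c$ throughout that interval, so $|\psi^{(4)}|\ge c$ and $\psi^{(3)}$ is monotone there. We then cut it further into the intervals
$$\{|\psi^{(3)}|<\tfrac1N\},\qquad\{\sigma\le\pm\psi^{(3)}<2\sigma\},\quad\sigma=\tfrac1N,\tfrac2N,\tfrac4N,\dots$$
Altogether, $[\frac12,1]$ is partitioned into $O(\log N)$ intervals $V$. Each of them either has length $O(\frac1N)$, or satisfies, for some $\sigma$,
\begin{equation}\label{piece}
|V|\lesssim\sigma\lesssim1,\qquad|\psi^{(3)}|\sim\sigma\ \text{ on }V.
\end{equation}

By the triangle inequality, it suffices to prove \eqref{ray} with $I$ replaced by each interval $I\cap NV$. Let $L$ be the length of this interval. If $L=O(1)$ there is nothing to prove, so we may assume \eqref{piece} and $1\le L\lesssim\sigma N$. Put
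$$f(t)=|y|\psi(t/N),\qquad M=1+N(\sigma|y|)^{-1/3}.$$
Since $\sigma|y|\lesssim N^3$, we have $M^3\sim N^3(\sigma|y|)^{-1}$. Moreover $|f^{(3)}|\sim\sigma|y|N^{-3}$ and $|f^{(4)}|\lesssim|y|N^{-4}$ on $NV$. So \eqref{hyp} holds with $A=O(1)$. Theorem \ref{cubic}, with $r$ in the role of $x_3$, gives the bound
$$L^\epsilon(L^6+L^3M^6)\lesssim N^\epsilon\Big(N^6+(\sigma N)^3\frac{N^6}{\sigma^2|y|^2}\Big)\lesssim N^\epsilon\Big(N^6+\frac{N^9}{|y|^2}\Big).$$
This proves \eqref{ray}.

Finally, for $1\le r\le2$ we have $D\subset rD$, and therefore $\int_D\Ic\le4\int_D\Ic(ry)\,dy$. We average over $r$ and use \eqref{ray}. Since $D\subset[0,N^3]^2$ and $|D|=N^{\alpha+\beta}=N^3$, we obtain
$$\int_D\Ic\lesssim_\epsilon N^\epsilon\Big(N^6|D|+N^9\int_D\frac{dy}{(1+|y|)^2}\Big)\lesssim N^{9+\epsilon}\log N.$$
The proof of Theorem \ref{thm} is complete.

\section{Auxiliary results}\label{s5}

The two lemmas below are classical, and we include their proofs for completeness. In both, $M\ge1$ and $J$ is an interval of length at most $M$.

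\begin{lem}\label{six}
If $|a_n|\le1$, then
$$\int_{[0,1]^2}\Big|\sum_{n\in J}a_ne(nx_1+n^2x_2)\Big|^6dx_1dx_2\lesssim_\epsilon M^{3+\epsilon}.$$
\end{lem}

\begin{proof}
The integral is at most the number of integer solutions in $J$ of
$$n_1+n_2-n_3=n_4+n_5-n_6,\qquad n_1^2+n_2^2-n_3^2=n_4^2+n_5^2-n_6^2.$$
Subtracting the second equation from the square of the first gives
$$(n_1-n_3)(n_2-n_3)=(n_4-n_6)(n_5-n_6).$$
If both sides vanish, then one of $n_1,n_2$ equals $n_3$, one of $n_4,n_5$ equals $n_6$, and the remaining two variables are equal. There are $O(M^3)$ such solutions. Otherwise fix $n_1,n_2,n_3$. The divisor bound leaves $O_\epsilon(M^\epsilon)$ choices for $(n_4-n_6,n_5-n_6)$, and the linear equation then determines $n_6$.
\end{proof}

\begin{lem}\label{weyl}
Let $H$ be as in \eqref{H}.

\noindent
{\rm(a)} If $\Phi$ is a real $C^3$ function on $J$ with $|\Phi^{(3)}|\le RM^{-3}$, then for each $t\in J$
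$$\Big|\sum_{n\in J}e(\Phi(n))\Big|^2\lesssim(1+R)^2MH(\Phi''(t)).$$
{\rm(b)} For each bounded interval $U$ we have $\int_UH\lesssim(|U|+M^{-1})\log^2(2M)$.
\end{lem}

\begin{proof}
(a) Let $P$ be the quadratic Taylor polynomial of $\Phi$ at $t$, and let $w=\Phi''(t)$. The function $e(\Phi-P)$ has total variation $O(R)$ on $J$. By partial summation, it suffices to note that for each interval $J'\subset J$
$$\Big|\sum_{n\in J'}e(P(n))\Big|^2\le\sum_{|h|\le M}\Big|\sum_{n\in J'\cap(J'-h)}e(hwn)\Big|\lesssim\sum_{|h|\le M}\frac M{1+M\|hw\|}.$$

(b) The term $h=0$ contributes $|U|$. For $h\ne0$, the function $(1+M\|hw\|)^{-1}$ has period $1/|h|$ and mean value $O(M^{-1}\log2M)$. Its integral over $U$ is therefore $O((|U|+|h|^{-1})M^{-1}\log2M)$. Summing over $0<|h|\le M$ gives the claim.
\end{proof}

\end{document}
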